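\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TW}{S^2\,\widetilde{\times}\,S^1}

\begin{document}

\title{A direct proof of the weight bound for\\ crystallizations of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule

\begin{abstract}
Basak and Datta proved that a contracted pseudotriangulation of a connected closed 3-manifold $M$ has at least $\psi(M)$ facets, where $\psi(M)$ is the weight of $\pi_1(M)$. We give a short proof which needs no crystallization theory. Cutting every facet in half divides $M$ into two balls, and the bound is read off from the polygons that separate them. The same polygons give a short proof of the uniqueness of the minimal crystallizations of seven 3-manifolds: in the three largest cases they can be glued into a sphere in only two ways, one for each ball.
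\end{abstract}

\noindent{\small {\em MSC 2020\,:} Primary 57Q15. Secondary 57K30, 57M05, 05C15.}

\medskip
\hrule

\section{Introduction and Results}

A {\em pseudotriangulation} of a closed 3-manifold $M$ is a regular CW decomposition of $M$ whose closed cells are simplices. Its tetrahedra are its {\em facets}, and it is {\em contracted} if it has just four vertices. In that case its dual graph, with the natural edge coloring, is called a {\em crystallization} of $M$. Pezzana \cite{pe74} showed that these exist whenever $M$ is connected. Let $\Psi(M)$ be the least number of facets in a contracted pseudotriangulation of $M$.

In \cite{bd14}, Basak and Datta introduced the weight $\psi(G)$ of a group $G$ (Definition \ref{def:weight} below) and put $\psi(M)=\psi(\pi_1(M))$. Their main theorem is the following.

\begin{theo}[Basak--Datta]\label{T1}
Every contracted pseudotriangulation of a connected closed $3$-manifold $M$ has at least $\psi(M)$ facets. In other words, every crystallization of $M$ has at least $\psi(M)$ vertices.
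\end{theo}

The proof in \cite{bd14} rests on two theorems of Gagliardi: the numerical characterization of crystallizations of 3-manifolds \cite{ga79a}, and the rule for obtaining $\pi_1(M)$ from bicolored cycles \cite{ga79b}. The later account in \cite{ba14} uses the same rule. Our proof, which is Section \ref{sec:main}, uses neither theorem and never passes to the colored graph. One cell decomposition of $M$ shows at once that the presentation is balanced, that any one relator is redundant, and that the relators have total weight at most the number of facets. All we need about $M$ is that $\chi(M)=0$ and that links are spheres.

Several ingredients have earlier sources. The presentation we arrive at is Gagliardi's, and comparing its weight with the number of facets is the idea of \cite{bd14}. Counting edges over pairs of colors occurs there and in Klee \cite{kl09}. Our cell decomposition is closely related to the well-known Heegaard splitting of a crystallization (see \cite{fgg86,ccm12}), with one handlebody collapsed to its core graph. What we contribute is the direct route to the bound, and the following application of it.

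\begin{theo}[Basak--Datta]\label{T2}
\begin{enumerate}[{\rm (i)}]
\item For $M=S^2\times S^1$, $\TW$, $\mathbb{RP}^3$, $L(3,1)$, $L(5,2)$, $S^3/Q_8$ and $(S^1)^3$, both $\psi(M)$ and $\Psi(M)$ equal $8$, $8$, $8$, $12$, $16$, $18$ and $24$ respectively. In each case the contracted pseudotriangulation with this many facets is unique up to isomorphism.
\item A connected closed $3$-manifold with $\Psi(M)\le 8$ is $S^3$, $\mathbb{RP}^3$, $S^2\times S^1$ or $\TW$.
\end{enumerate}
\end{theo}

Here $\TW$ is the non-orientable $S^2$-bundle over the circle. In \cite{bd14}, uniqueness is proved by building each colored graph edge by edge. We count the ways of gluing at most four polygons into a sphere instead. Recovering a manifold from the gluings of a 2-complex goes back to Neuwirth \cite{ne68}; see also \cite{gr90}. For Theorem \ref{T2} we quote the existence of the seven examples and the classification of manifolds of Heegaard genus at most one. Theorem \ref{T1} depends on neither.

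\section{Preliminaries}

\subsection{Pseudotriangulations}

Let $X$ be a contracted pseudotriangulation of a closed 3-manifold $M$, with vertices $v_1,\dots,v_4$. Every facet contains all four vertices. By an {\em edge $v_iv_j$} we mean any edge with these ends, and similarly for triangles.

We use the following basic facts (see \cite[Chapter IX]{st80}). Each triangle lies in two facets, and the facets around an edge form a cycle. The {\em link} of a vertex, formed by gluing one opposite face for each facet in the way that the facets are glued at that vertex, is a 2-sphere. Finally, $\chi(M)=0$.

\subsection{Weight of a group}

Let $F(S)$ be the free group on a finite set $S$, and let $N(R)$ be the normal closure of $R\subseteq F(S)$. Put $\lambda(1)=2$. If $w\neq1$ is conjugate to the cyclically reduced word $y_1^{\varepsilon_1}\cdots y_m^{\varepsilon_m}$, with $y_i\in S$ and $\varepsilon_i=\pm1$, its {\em weight} is
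\begin{equation}\label{eq:lambda}
\lambda(w)=m+\#\{i\in\Z/m\Z \,:\, \varepsilon_i=\varepsilon_{i+1}\}.
\end{equation}
For $R\subseteq F(S)$ with $\#R\le\#S$, let $\overline R$ consist of those $w\in N(R)$ such that $N((R\setminus\{r\})\cup\{w\})=N(R)$ for all $r\in R$. Put
\[
\varphi(S,R)=\sum_{r\in R}\lambda(r)+\min_{w\in\overline R}\lambda(w)+2(\#S-\#R).
\]

\begin{defn}[\cite{bd14}]\label{def:weight}
Let $\psi(G;q)$ be the minimum of $\varphi(S,R)$ over the presentations $\langle S\mid R\rangle$ of $G$ with $\#R\le\#S\le q$. Let $\mu(G)$ be the least $q$ for which such a presentation exists, and let $\rho(G)$ be the least $q\ge\mu(G)$ with $\psi(G;q)\le 6(q+1)$. The {\em weight} of $G$ is
\[
\psi(G)=\max\{\psi(G;\rho(G)),\ 6\mu(G)+2\}.
\]
\end{defn}

Note that $\psi(G;q)$ is non-increasing in $q$.

\begin{remark}
Formula \eqref{eq:lambda} subtracts 1 from $2m$ for each change of sign. This is the weight used in the computations of \cite{bd14}. The formula displayed there subtracts 2, evidently by a misprint, since it would give $\lambda(xy^{-1})=0$. Our proof of Theorem \ref{T1} uses only upper bounds on $\lambda$, its invariance under conjugation, and $\lambda(1)=2$. So it is valid under either reading.
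\end{remark}

A {\em system of rank $q$} for $G$ is a list $r_0,\dots,r_q$ in $F(\{x_1,\dots,x_q\})$ such that $G\cong\langle x_1,\dots,x_q\mid r_0,\dots,r_q\rangle$ and each $r_i$ lies in the normal closure of the other terms. Its {\em weight} is $\sum_i\lambda(r_i)$.

\section{Proof of Theorem \ref{T1}}\label{sec:main}

Let $\Theta$ be the graph with two vertices $v_1,v_2$ joined by edges $e_0,\dots,e_q$. Collapsing $e_0$ identifies $\pi_1(\Theta)$ with $F(\{x_1,\dots,x_q\})$. A closed walk spells a word: a step along $e_i$, $i\geq1$, contributes $x_i$ if it starts at $v_1$ and $x_i^{-1}$ otherwise, and a step along $e_0$ contributes nothing. The walk is {\em reduced} if no two cyclically consecutive steps use the same edge.

\begin{lemma}\label{L:walk}
If a closed walk of length $\ell\ge2$ spells $w$, then $\lambda(w)\le\ell$. Equality holds if the walk is reduced.
\end{lemma}

\begin{proof}
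Removing a backtrack shortens the walk and preserves the conjugacy class of $w$, and $\lambda(1)=2$. So we may assume that the walk is reduced. Its steps alternate in direction. Hence two cyclically consecutive letters of $w$ either come from consecutive steps, and are distinct generators with opposite exponents, or are separated by one step along $e_0$, and have equal exponents. Thus $w$ is cyclically reduced, and the second term of \eqref{eq:lambda} counts the steps along $e_0$.
\end{proof}

\begin{lemma}\label{L:cut}
Let $X$ be a contracted pseudotriangulation of $M$ with $n$ facets and $q+1$ edges $v_1v_2$. Then $X$ has $q+1$ edges $v_3v_4$, and $\pi_1(M)$ has a system of rank $q$ and weight at most $n$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the union of the edges $v_1v_2$. Cut each facet $\sigma$ in half along the triangle $T_\sigma$ spanned by its edge $v_1v_2$ and the midpoint of its edge $v_3v_4$. Around each edge $v_3v_4$, these triangles form a polygon, attached to $\Theta$ along a closed walk. Each facet supplies exactly one side of one polygon, so {\em the polygons have $n$ sides in all}.

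For $k=3,4$, projection from $v_k$ identifies $T_\sigma$ with the face of $\sigma$ opposite $v_k$. So the halves containing $v_k$ form a cone over a copy $\Sigma_k$ of the link of $v_k$. Here {\em $\Sigma_k$ is a $2$-sphere made of all the polygons, each used once}, with their sides paired across the triangles $v_1v_2v_k$.

Thus $M$ is a CW complex with 2 vertices, $q+1$ edges, the polygons as 2-cells, and two 3-cells. Since $\chi(M)=0$, there are $q+1$ polygons, and hence $q+1$ edges $v_3v_4$. The words $r_0,\dots,r_q$ spelled by the boundaries of the polygons are defining relators for $\pi_1(M)$. A sphere with one open 2-cell removed is simply connected, so the boundary of each polygon is null-homotopic in the union of $\Theta$ and the other polygons. Therefore $r_0,\dots,r_q$ is a system. By Lemma \ref{L:walk}, its weight is at most $n$.
\end{proof}

\noindent{\em Proof of Theorem} \ref{T1}. Let $X$ have $n$ facets and let $G=\pi_1(M)$. There are 4 vertices and $2n$ triangles, so $\chi(M)=0$ gives $n+4$ edges. One of the six pairs of vertices, say $v_1,v_2$, is therefore joined by $q+1\le(n+4)/6$ edges. That is,
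\begin{equation}\label{eq:count}
6q+2\le n.
\end{equation}

Take the system of Lemma \ref{L:cut} and let $S=\{x_1,\dots,x_q\}$. Form a set $R$ from $r_1,\dots,r_q$ by discarding the trivial terms and replacing the others by pairwise distinct conjugates. (For $q\geq2$, a nontrivial element of $F(S)$ has infinitely many conjugates.) Then $\langle S\mid R\rangle\cong G$ and $r_0\in\overline R$. Each discarded term adds $2=\lambda(1)$ to $2(\#S-\#R)$, so $\varphi(S,R)\le\sum_i\lambda(r_i)\le n$. Hence
\begin{equation}\label{eq:psi}
\mu(G)\le q\quad\mbox{and}\quad\psi(G;q)\le n.
\end{equation}

By \eqref{eq:count}, $6\mu(G)+2\le n$. Write $\rho=\rho(G)$. If $\rho\ge q$ then $\psi(G;\rho)\le\psi(G;q)\le n$, and if $\rho<q$ then $\psi(G;\rho)\le6(\rho+1)\le6q<n$. So $\psi(G)\le n$. \hfill$\Box$

\begin{remark}\label{R:rho}
The proof gives slightly more. Every polygon has an even number of sides, so $n$ is even. For $q'=\lfloor(n-2)/6\rfloor\ge q$, it follows from \eqref{eq:psi} that $\psi(G;q')\le n\le6(q'+1)$. Thus $\rho(G)\le q'$, that is, $n\ge6\rho(G)+2$.
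\end{remark}

\section{Uniqueness of some crystallizations}

We now call the edges of $\Theta$ $a,b,c,d$ and label each side of a polygon by its edge. The corners are {\em marked} 1 and 2 alternately, according as they lie at $v_1$ or $v_2$. We record a polygon by its cyclic sequence of labels, in either direction. Every polygon named below has a symmetry which preserves the labels and exchanges the marks, so the marks need not be recorded.

\begin{center}
\begin{tabular}{c|c|c|l}
$G$ & $n_G$ & $q_G$ & polygons\\ \hline
$\Z_p$ $(p=2,3)$ & $4p$ & 1 & $(ab)^p,\ (ab)^p$\\
$\Z_5$ & 16 & 2 & $abac,\ abcbcb,\ acbcbc$\\
$Q_8$ & 18 & 2 & $abacbc,\ bcbaca,\ cacbab$\\
$\Z^3$ & 24 & 3 & $abcabc,\ abdabd,\ acdacd,\ bcdbcd$
\end{tabular}
\end{center}

In each row, $q_G=\lfloor(n_G-2)/6\rfloor$. Every presentation of one of these groups has at least as many relators as generators. For the finite groups this follows by abelianizing. For $\Z^3$ it holds because $H_2$ of the presentation complex, which has rank $\#R-\#S+3$, maps onto $H_2(\Z^3)\cong\Z^3$.

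\begin{lemma}\label{L:words}
For $G$ in the table, every system of rank $s\le q_G$ has weight at least $n_G$. If equality holds then, up to renaming labels, its terms are spelled up to conjugacy by the listed polygons.
\end{lemma}

\begin{proof}
Since $s$ relators are needed, no term is trivial. So we may regard $r_i$ as a reduced polygon, which has $\lambda(r_i)$ sides by Lemma \ref{L:walk}. For the same reason, the polygons are distinct when $s\ge2$. Any edge can serve as $e_0$. We take $e_0=a$ and use the other labels as names for the generators. When $s=2$, a reduced polygon with at most four sides is, after renaming, $ab$, $abab$ or $abac$. These say $b=1$, $b^2=1$ and $c=b^{-1}$ respectively.

\smallskip
\noindent{\em Case $\Z_p$, $s=1$.} Both polygons are $(ab)^p$, so the weight is $4p$. This settles $p=2,3$, and gives $20$ for $p=5$.

\smallskip
\noindent{\em Case $\Z_5$, $s=2$.} If the weight is at most 16, some polygon has at most four sides. If it is $ab$, the other two contain $c$ at least five times each, so they have at least ten sides each, which is too many. If it is $abab$, the abelianization cannot have odd order. So it is $abac$. Give $a,b,c$ the values $0,1,-1$. The alternating sum along each of the other two polygons must then be $\pm5$. This requires at least six sides, and the only such hexagons are $abcbcb$ and $acbcbc$.

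\smallskip
\noindent{\em Case $Q_8$.} Here $s=2$. A polygon with at most four sides would make $Q_8$ cyclic or make one of its two generators central. So the weight is at least 18, and equality means three hexagons. As the abelianization is $\Z_2^2$, each label occurs an even number of times in each hexagon, and hence twice. The hexagon $abcabc$ has zero exponent sums and would make the abelianization infinite. The three listed hexagons are the only others.

\smallskip
\noindent{\em Case $\Z^3$.} Here $s=3$ and all exponent sums vanish. In a reduced polygon with at most six sides, each label that occurs must then occur twice, at odd distance, and hence at distance three. So the polygon is $abcabc$ after renaming. There are exactly four such hexagons.
\end{proof}

\begin{lemma}\label{L:unique}
For $G$ in the table, at most one contracted pseudotriangulation of a closed $3$-manifold has $n_G$ facets and fundamental group $G$, up to isomorphism.
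\end{lemma}

\begin{proof}
Any contracted pseudotriangulation $X$ is determined by its polygons and the two pairings of their sides in $\Sigma_3$ and $\Sigma_4$. Indeed, the sides are the facets, the corners are the triangles $v_1v_3v_4$ and $v_2v_3v_4$, and the pairs are the remaining triangles. The pairings preserve labels and marks. Since the facets around an edge $v_1v_2$ form a single cycle, we have:
\begin{itemize}
\item[$(*)$] if a label occurs more than twice, no two sides carrying it are paired in both $\Sigma_3$ and $\Sigma_4$.
\end{itemize}

Now let $X$ be as in the statement, and choose $v_1,v_2$ as in \eqref{eq:count}, so that $q\le q_G$. By Lemmas \ref{L:cut} and \ref{L:words}, the system has weight exactly $n_G$ and all its terms have weight greater than 2. A backtrack would make the weight smaller than the number of sides, so the polygons are reduced and are those in the table. The same holds with $v_1,v_2$ and $v_3,v_4$ interchanged. Reducedness there says that two facets sharing a triangle $v_1v_2v_k$ have different edges $v_3v_4$. In other words, no polygon is glued to itself in $\Sigma_k$.

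Call a pairing a {\em gluing} if it preserves labels and marks, yields a sphere, and glues no polygon to itself. The sides then form a connected graph in the sphere, without bridges, whose faces are the polygons. By $(*)$, $\Sigma_3$ and $\Sigma_4$ are different gluings.

For $G=\Z_p$ the graph is a cycle. There are $p$ gluings, which differ by rotations of one polygon. As $p\le3$, these rotations are transitive on unordered pairs of distinct gluings, so $X$ is unique. For the other groups, it suffices to show that {\em there are at most two gluings}.

For $\Z_5$ and $Q_8$ there are three faces, none as long as the other two together. So the graph is not a figure eight, and it consists of three paths joining two branch vertices. Their lengths are $2,2,4$ for $\Z_5$ and $3,3,3$ for $Q_8$.

\smallskip
\noindent{\em Case $\Z_5$.} The branch vertices are opposite corners of $abac$, for which there are two choices. Either way, one short path carries $a,b$ and the other carries $a,c$. The first must lie on $abcbcb$ and the second on $acbcbc$, in positions fixed by the marks. This determines the gluing.

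\smallskip
\noindent{\em Case $Q_8$.} Read the paths from the branch vertex marked 1. The three ways of dividing $abacbc$ give the pairs of paths $\{aba,cbc\}$, $\{acb,bac\}$ and $\{bca,cab\}$. The first is impossible, since $aba$ lies on no other hexagon. By symmetry, the two paths bounding any one of the hexagons are cyclic shifts of each other and use all three labels. So the three paths are all shifts of $abc$ or all shifts of $acb$. Either choice determines the gluing.

\smallskip
\noindent{\em Case $\Z^3$.} Suppress the vertices of degree two. By Euler's formula, a connected plane graph with four faces and minimum degree at least three has at most six edges. Each of these is a path common to two hexagons. It has length at most two, because three consecutive labels determine the hexagon. The total length is 12, so there are six paths of length two. Hence all branch vertices have the same mark, and all vertices with the other mark have degree two. At such a vertex, a corner is glued to the only other corner with the same mark and the same two labels. Every side meets such a corner, so the mark of the branch vertices determines the gluing.
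\end{proof}

\begin{lemma}\label{L:Z}
Up to isomorphism, at most two contracted pseudotriangulations of closed $3$-manifolds have eight facets and fundamental group $\Z$.
\end{lemma}

\begin{proof}
There are 12 edges. By Lemma \ref{L:cut}, each pair of vertices is joined by at least two of them, and so by exactly two. Thus, for every pair, all the polygons spell the trivial word.

Suppose that no edge lies in exactly two facets. Then every edge lies in four, so the sides form a graph in $\Sigma_k$ with all degrees two, and no polygon is glued to itself. As in the previous proof, this says that the polygons for the pair $v_3,v_4$ are reduced. But a reduced polygon spells a nontrivial word.

So we may assume that the label $a$ occurs just twice. Since the words are trivial, these two sides lie on one polygon, at odd distance. They are not adjacent, as otherwise the two facets would share all three triangles at $v_1$ or at $v_2$ and would make up its whole link. Hence the polygons are $abbabb$ and $bb$.

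In each sphere, pairing the two sides $a$ turns the hexagon into an annulus whose core separates the sphere. So one boundary circle is folded shut and the other is capped by the bigon. By $(*)$, different circles are folded in $\Sigma_3$ and $\Sigma_4$. In each sphere the bigon can be attached in two ways, and exchanging its two sides changes both choices. This leaves at most two complexes, up to interchanging $v_3$ and $v_4$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

The following examples are known. All seven are drawn in \cite[Section 4]{bd14}; see also \cite{fgg86,li95}, and \cite{cc15} for the lens spaces.

\begin{prop}\label{P:ex}
The seven manifolds of Theorem $\ref{T2}${\rm (i)}, in the order listed, have contracted pseudotriangulations with $8$, $8$, $8$, $12$, $16$, $18$ and $24$ facets.
\end{prop}

\noindent{\em Proof of Theorem} \ref{T2}. (i) Let $G=\pi_1(M)$. If $G=\Z$, then $8=6\mu(G)+2\le\psi(M)\le\Psi(M)\le8$. Each of the two bundles accounts for one of the complexes allowed by Lemma \ref{L:Z}, which gives uniqueness.

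Otherwise $G$ is in the table. Proposition \ref{P:ex} and Remark \ref{R:rho} give $\rho(G)\le q_G$. A presentation of $G$ with $\#R\le\#S\le q_G$ has $\#R=\#S$. So $R$, together with an element of $\overline R$ of least weight, is a system of weight $\varphi(S,R)$. By Lemma \ref{L:words} and Theorem \ref{T1},
\[
n_G\le\psi(G;q_G)\le\psi(G;\rho(G))\le\psi(M)\le\Psi(M)\le n_G.
\]
Uniqueness is Lemma \ref{L:unique}.

(ii) By \eqref{eq:count}, we can take $q\le1$ in Lemma \ref{L:cut}. So $\pi_1(M)$ is trivial, $\Z$, or $\Z_p$ with $4p\le8$. Moreover, $M$ is the union of regular neighborhoods of the two graphs formed by the edges $v_1v_2$ and by the edges $v_3v_4$. This is a Heegaard splitting of genus $q\le1$. Hence $M$ is $S^3$, a lens space or an $S^2$-bundle over $S^1$ \cite[Chapter 2]{he76}, and the result follows. \hfill$\Box$

\end{document}
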